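\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\wid}{\mathsf{width}}
\newcommand{\lev}{\mathsf{maxlevel}}

\begin{document}
\title{Antichains in crystals and weak orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minuscule lattices and the weak order on the symmetric group are Sperner. This note shows that the Sperner property fails for two standard generalizations of these posets. It fails for highest weight crystals in types $C_n$ and $G_2$, and in type $C_2$ it fails by a constant factor. It fails by an unbounded factor for lattices of regions of supersolvable arrangements. In the other direction, we show that all crystals of type $A_2$ are Sperner, and that the weak orders of types $E_6$, $E_7$, and $E_8$ are Sperner up to a factor of $1.14$. The conjecture of Gaetz and Gao for these three groups is not settled here.
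\end{abstract}

\section{Introduction}

Stanley \cite{Stanley} used the hard Lefschetz theorem to prove that the Bruhat order on any parabolic quotient of a Weyl group is Sperner. Proctor \cite{Proctor} recast the argument in terms of $\mathfrak{sl}_2$, and Donnelly \cite{Donnelly} observed that it applies to the supporting graph of any weight basis of an irreducible representation. Each of these posets has a sparser companion with the same elements and ranks. For the Bruhat order this is the weak order, and for the supporting graph of the canonical basis it is the crystal graph.

Bj\"orner \cite{Bjorner} asked whether the weak order is Sperner. Gaetz and Gao \cite{GG} proved this for symmetric groups and conjectured it, in a stronger form, for all finite Coxeter groups. Hersh and Lenart \cite{HL} have studied which properties of the weak order carry over to crystals. Here we examine how far the Sperner property carries over, both to crystals and to hyperplane arrangements.

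We first fix some notation. Let $P$ be a finite graded poset, and write $P_k$ for its set of elements of rank $k$, called a \emph{level}.

\begin{definition}
Let $\wid(P)$ be the largest size of an antichain in $P$ and let $\lev(P):=\max_k|P_k|$. The poset is \emph{Sperner} if $\wid(P)=\lev(P)$. It is \emph{strongly Sperner} if, for every $j$, no union of $j$ antichains is larger than the union of the $j$ largest levels.
\end{definition}

\begin{theorem}[Gaetz and Gao \cite{GG}]\label{gg-thm}
The weak order on $S_n$ is strongly Sperner.
\end{theorem}

Let $\lambda$ be a dominant integral weight for a complex semisimple Lie algebra. Write $\omega_i$ for the fundamental weights, $\rho$ for their sum, and $\rho^\vee$ for the sum of the fundamental coweights. Let $B(\lambda)$ be the crystal of highest weight $\lambda$, with operators $e_i$ and $f_i$ \cite{Kashiwara}.

\begin{definition}
We order $B(\lambda)$ by the covering relations $x<f_ix$. The rank of $x$ is then $\langle\lambda-\wt(x),\rho^\vee\rangle$. We call $\langle\wt(x),\rho^\vee\rangle$ the \emph{height} of $x$.
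\end{definition}

These posets include all minuscule lattices. They are self-dual by Lusztig's involution. Restricting to a principal $\mathfrak{sl}_2$ shows that they are rank-unimodal, so a nonempty level of height $0$ or $\pm\frac12$ is always a largest level. Nevertheless:

\begin{theorem}\label{CG-thm}
The following crystals are not Sperner:
\begin{enumerate}
\item[(a)] $B(\omega_1+\omega_2)$ in type $C_n$, for every $n\geq2$;
\item[(b)] $B(13\omega)$ in type $G_2$, where $\omega$ is the highest weight of the $7$-dimensional representation.
\end{enumerate}
\end{theorem}

\begin{example}
In type $C_2$ the levels of $B(\rho)$ have sizes $1,2,2,3,3,2,2,1$. Two elements of rank $3$ share their only upper cover, so there is an antichain of size $4$. This crystal is a familiar one (compare \cite{Sternberg}), and this single case may have been noticed before.
\end{example}

The failure is not an accident of small weights.

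\begin{theorem}\label{factor-thm}
There is a constant $\epsilon>0$ such that in type $C_2$ one has
\[ \wid(B(t\rho))\geq(1+\epsilon)\,\lev(B(t\rho))\]
for all sufficiently large integers $t$.
\end{theorem}

The same method classifies the Lie algebras of rank two.

\begin{theorem}\label{rank2-thm}
For a semisimple Lie algebra of rank two, all of the crystals $B(\lambda)$ are Sperner if and only if the type is $A_1\times A_1$ or $A_2$.
\end{theorem}

We do not know whether every crystal of simply laced type is Sperner.

The second generalization is Edelman's \emph{poset of regions} of a real hyperplane arrangement \cite{Edelman}. Here the regions are ordered by inclusion of the sets of hyperplanes separating them from a base region. For a supersolvable arrangement with a canonical base region, Bj\"orner, Edelman, and Ziegler \cite[\S4]{BEZ} showed that this poset is a lattice whose rank generating function is a product of $q$-integers. The weak order on $S_n$ is the basic example, but Theorem~\ref{gg-thm} does not extend to this class, even approximately.

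\begin{theorem}\label{regions-thm}
The ratio $\wid(P)/\lev(P)$ is unbounded as $P$ ranges over the lattices of regions of supersolvable graphic arrangements with canonical base regions.
\end{theorem}

Our last result concerns the conjecture of Gaetz and Gao in the exceptional simply laced types. We have not been able to prove it, and obtain only the following approximation.

\begin{theorem}\label{E-thm}
The weak orders of types $E_6$, $E_7$, and $E_8$ have width at most $3852$, $144704$, and $20752704$, respectively.
\end{theorem}

The largest levels of these posets have $3662$, $131046$, and $18210722$ elements. The bounds therefore exceed the conjectured values by less than $6\%$, $11\%$, and $14\%$.

Section~\ref{crystal-sect} contains the proofs of our three theorems on crystals. The main tool is the piecewise linear braid relation of Lusztig and Berenstein--Zelevinsky. Theorems~\ref{regions-thm} and \ref{E-thm} are proved in Sections~\ref{regions-sect} and \ref{E-sect}, which can be read independently.

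\section{Antichains in crystals}\label{crystal-sect}

Given a subset $X$ of a graded poset, write $\nabla X$ for the set of elements that cover some element of $X$. Let $\NN=\{0,1,2,\dots\}$.

\subsection{Zigzags}

All of our antichains in crystals come from the following observation.

\begin{lemma}\label{stack-lem}
Let $P_k$ be a largest level of $P$ and set $X_k:=P_k$. Suppose that for $0\leq j<k$ we have sets $X_j\subseteq P_j$ with $\nabla X_j\subseteq X_{j+1}$. Then
\[\wid(P)\geq\lev(P)+\sum_{j<k}\bigl(|X_j|-|\nabla X_j|\bigr).\]
\end{lemma}

\begin{proof}
Put $X_{-1}:=\varnothing$. If $x\in X_i$ and $x<y\in P_j$ with $j\leq k$, then following a saturated chain from $x$ to $y$ shows that $y\in\nabla X_{j-1}$. Thus the union of the sets $X_j\setminus\nabla X_{j-1}$ for $0\leq j\leq k$ is an antichain, and it has the stated size.
\end{proof}

In rank two it is easy to say which sets $X$ can have $|\nabla X|<|X|$.

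\begin{definition}
A \emph{zigzag} in a crystal of rank two is a sequence of elements $x_0,x_1,\dots,x_s$ with $s\geq0$ such that
\[ f_1x_0=0,\qquad f_2x_{j-1}=f_1x_j\neq0\ \text{ for }1\leq j\leq s,\qquad f_2x_s=0.\]
\end{definition}

The terms of a zigzag $Z$ have the same rank and distinct weights, and $|\nabla Z|=|Z|-1$.

Consider the bipartite graph of covers between two consecutive levels. Each vertex meets at most one edge of each color, so every component is a path or a cycle with alternating colors. A component with more lower than upper vertices is a path with both ends in the lower level. Its lower vertices form a zigzag, and every zigzag arises in this way. In particular, distinct zigzags are disjoint. Every other component has a matching that covers its lower vertices.

\subsection{Types $C_n$ and $G_2$}

We write elements of a tensor power of a crystal as words, and use the signature rule in Kashiwara's convention \cite{Kashiwara}. Replace each letter $b$ by $-^{\varepsilon_i(b)}+^{\varphi_i(b)}$ and repeatedly cancel adjacent pairs $+-$. Then $f_i$ acts on the letter contributing the leftmost remaining $+$, and $e_i$ acts on the letter contributing the rightmost remaining $-$. The result is $0$ if there is no such sign.

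\begin{proof}[Proof of Theorem~\ref{CG-thm}]
The standard crystal of type $C_n$ is
\[1\xrightarrow{1}2\xrightarrow{2}\cdots\xrightarrow{n-1}n\xrightarrow{n}\bar n\xrightarrow{n-1}\cdots\xrightarrow{2}\bar2\xrightarrow{1}\bar1.\]
Let $m:=n-1$ and consider the three-letter words
\[x=\bar n\,m\,\bar n,\qquad y=\bar m\,m\,n,\qquad z=\bar m\,m\,\bar n.\]
For $i=n$, $n-1$, $n-2$, the signatures of $x$ are $--$, $+++$, $-$, and those of $y$ are $+$, $-+-$, $+-$. (The last index is absent when $n=2$.) All other signatures are empty. Hence $f_mx=f_ny=z$, and $\nabla\{x,y\}=\{z\}$.

We have $e_me_n^2x=m\,m\,n$, and $e_{j+1}e_j^2$ sends the word $(j+1)(j+1)(j+2)$ to $j\,j\,(j+1)$. So our three words lie in the component of $1\,1\,2$, which is $B(\omega_1+\omega_2)$. As $z$ has height $-\frac12$, it belongs to a largest level. Part (a) now follows from Lemma~\ref{stack-lem}, with $X_{k-1}=\{x,y\}$ and the lower sets empty.

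In type $G_2$ the crystal $B(\omega)$ is
\[1\xrightarrow{1}2\xrightarrow{2}3\xrightarrow{1}0\xrightarrow{1}\bar3\xrightarrow{2}\bar2\xrightarrow{1}\bar1,\]
where the letters have heights $3,2,\dots,-3$. Let $[a,b,c,d,g]$ denote the word $\bar1^a\,\bar2^b\,3^c\,2^d\,1^g$. Its two signatures are $-^a+^{b+2c}-^d+^g$ and $-^{b+c}+^d$. Thus $f_2$ changes the first $2$ to $3$. The operator $e_1$ changes the last $2$ to $1$ if $d>b+2c$, and otherwise changes the last $\bar1$ to $\bar2$. It follows that
\[[5,0,0,8,0],\ [5,0,1,6,1],\ [5,0,2,4,2],\ [4,1,3,3,2],\ [3,2,4,2,2],\ [2,3,5,1,2],\ [1,4,6,0,2]\]
is a zigzag. It lies in $B(13\omega)$, since $e_1^5e_2^5e_1^{10}e_2^5e_1^{13}$ takes its first term to $1^{13}$. Its terms have height $1$, so their upper covers belong to a largest level, and Lemma~\ref{stack-lem} gives part (b).
\end{proof}

\subsection{Lusztig data}\label{lusztig-sect}

We recall some standard facts, for which see \cite{BZ,Kashiwara}. In rank two, the crystal $B(\infty)$ has two parametrizations by $\NN^N$, where $N$ is the number of positive roots. The first records multiplicities of the positive roots in their convex order from $\alpha_1$ to $\alpha_2$. In these coordinates $f_1$ adds one to the first entry, and the last entry is the statistic $\varepsilon_2^*$. The second uses the reverse order. In these coordinates $f_2$ adds one to the first entry, and the last entry is $\varepsilon_1^*$.

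The crystal $B(m\omega_1+n\omega_2)$ is the subset of $B(\infty)$ where $\varepsilon_1^*\leq m$ and $\varepsilon_2^*\leq n$, with $f_ix$ redefined to be $0$ when it leaves this subset. We always name elements by their first parametrization.

In type $A_2$ the change of parametrization is
\begin{equation}\label{A2-eq}
(a,b,c)\mapsto(b+c-\mu,\ \mu,\ a+b-\mu)\qquad\text{where }\mu=\min(a,c).
\end{equation}
In type $C_2$, we now number the simple roots so that $\alpha_1$ is long. The first order is then $\alpha_1$, $\alpha_1+\alpha_2$, $\alpha_1+2\alpha_2$, $\alpha_2$, and the change of parametrization is
\begin{equation}\label{C2-eq}
(a,b,c,d)\mapsto(b+2c+d-\nu,\ \nu-\mu,\ 2\mu-\nu,\ a+b+c-\mu),
\end{equation}
where $\mu=\min(a+b,\,a+d,\,c+d)$ and $\nu=\min(2a+b,\,2a+d,\,2c+d)$.

\subsection{Type $A_2$}

By \eqref{A2-eq}, the crystal $B(m\omega_1+n\omega_2)$ consists of the triples $(a,b,c)\in\NN^3$ with $c\leq n$ and $\max(b,a+b-c)\leq m$. The rank of such a triple is $a+2b+c$, and the middle rank is $m+n$. In $B(\infty)$ we have
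\[f_2(a,b,c)=\begin{cases}(a-1,b+1,c)&\text{if }a>c,\\ (a,b,c+1)&\text{if }a\leq c.\end{cases}\]

\begin{proposition}\label{A2-prop}
In type $A_2$, every zigzag in $B(m\omega_1+n\omega_2)$ has rank at least $m+n$.
\end{proposition}

\begin{proof}
Let $x_0=(a_0,b_0,c_0)$ be the first term. As $f_1x_0=0$, we have $a_0+b_0-c_0=m$. A term $(a,b,c)$ is followed by $(a-2,b+1,c)$ if $a>c$, and by $(a-1,b,c+1)$ if $a\leq c$. Since $f_2$ does not change $\varepsilon_1^*$, the last term has $a\leq c=n$.

The earliest term with $a\leq c$ still has $c=c_0$, and from that term on the sum $a+c$ is constant. Hence $n\leq2c_0$. The rank of $x_0$ is therefore $a_0+2b_0+c_0=m+b_0+2c_0\geq m+n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank2-thm}]
In type $A_2$, Proposition~\ref{A2-prop} shows that each level below the middle can be matched into the next level along covers. By self-duality, each level above the middle can be matched into the previous one. These matchings partition the crystal into chains that all meet the middle level, so the crystal is Sperner. In type $A_1\times A_1$ each crystal is a product of two chains, which is Sperner. The other two types are excluded by Theorem~\ref{CG-thm}.
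\end{proof}

\subsection{Type $C_2$}

Fix $t\in\NN$. By \eqref{C2-eq}, the crystal $B(t\rho)$ consists of the tuples $(a,b,c,d)\in\NN^4$ with
\begin{equation}\label{polytope-eq}
d\leq t\qquad\text{and}\qquad\max(c,\ b+c-d,\ a+b-d)\leq t.
\end{equation}
The rank of such a tuple is $a+2b+3c+d$, and the top rank is $7t$. We need two cases of the formula for $f_2$.

\begin{lemma}\label{f2-lem}
The following hold in $B(\infty)$:
\begin{enumerate}
\item[(i)] If $a>c$ and $2a+b>2c+d$ then $f_2(a,b,c,d)=(a-1,b+1,c,d)$.
\item[(ii)] If $b\leq d$ and $2a+b\leq2c+d$ then $f_2(a,b,c,d)=(a,b,c,d+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both moves preserve $a+b+c$ and add one to $b+2c+d$. By \eqref{C2-eq} it suffices to check that they preserve $\mu$ and $\nu$. In case (i) we have $\mu=\min(a+b,c+d)$ and $\nu=2c+d$, both before and after the move. In case (ii), adding the two hypotheses gives $a+b\leq c+d$. Thus $\mu=a+b$ and $\nu=2a+b$, again before and after the move.
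\end{proof}

Given $(A,c,d)\in\NN^3$, set
\[p:=A-d-t\qquad\text{and}\qquad q:=\left\lceil\tfrac{2A-2c-d}{3}\right\rceil.\]
Call this triple \emph{admissible} if $0\leq p\leq q$ and $\max(c,d)\leq t$ and $\max(c,t-d)\leq A-2q$. In this case define
\[Z(A,c,d):=\{(A-2b,\,b,\,c,\,d):p\leq b\leq q\}\ \cup\ \{(A-2q-j,\,q,\,c,\,d+j):1\leq j\leq t-d\},\]
and list these tuples so that the first coordinate decreases.

\begin{proposition}\label{Z-prop}
Suppose $(A,c,d)$ is admissible.
\begin{enumerate}
\item[(a)] $Z(A,c,d)$ is a zigzag of rank $A+3c+d$ in $B(t\rho)$, and it determines $(A,c,d)$.
\item[(b)] If $(A+1,c,d)$ and $(A,c,d+1)$ are also admissible, then
\[\nabla Z(A,c,d)\subseteq Z(A+1,c,d)\cup Z(A,c,d+1).\]
\end{enumerate}
\end{proposition}

\begin{proof}
By definition $q$ is the least integer $b$ with $2(A-2b)+b\leq2c+d$. Since $A-2q\geq c$, it follows that $q\leq d$. Each listed tuple therefore has second coordinate at most its fourth. The expression $a+b-d$ in \eqref{polytope-eq} equals $t$ on the first tuple and decreases along the list. Hence all of the tuples lie in $B(t\rho)$, and $f_1$ kills only the first.

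A tuple with second coordinate less than $q$ satisfies the hypotheses of Lemma~\ref{f2-lem}(i), and the remaining tuples satisfy those of Lemma~\ref{f2-lem}(ii). In either case, applying $f_2$ to one tuple gives the same result as applying $f_1$ to the next. The last tuple has fourth coordinate $t$, so $f_2$ kills it. Thus $Z(A,c,d)$ is a zigzag. Its first term determines $(A,c,d)$, which proves (a).

The elements of $\nabla Z(A,c,d)$ are obtained by adding one to the first coordinate of a term other than the first. Replacing $A$ by $A+1$ raises $p$ by one and does not lower $q$. So for $p<b\leq q$ we have $(A+1-2b,b,c,d)\in Z(A+1,c,d)$.

It remains to consider $y=(A-2q-j+1,\,q,\,c,\,d+j)$ for $j\geq1$. If $2A-2c-d\equiv1\pmod3$, then $q$ is unchanged when $A$ is replaced by $A+1$, and $y\in Z(A+1,c,d)$. Otherwise $q$ is unchanged when $d$ is replaced by $d+1$, and $y\in Z(A,c,d+1)$.
\end{proof}

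Part (b) allows us to stack zigzags from many levels.

\begin{proof}[Proof of Theorem~\ref{factor-thm}]
Assume $t\geq200$ and let $k:=\lceil7t/2\rceil$, which is the rank of a largest level. Let $T$ be the set of triples $(A,c,d)\in\NN^3$ with
\[A\geq2t,\qquad c\geq0.17t,\qquad d\geq0.95t,\qquad A+3c+d\leq k.\]
Every such triple has $A\leq2.04t+1$ and $c\leq0.19t+1$ and $d\leq0.99t+1\leq t$. Consequently $0\leq p\leq0.09t+1\leq0.8t\leq q$, and
\[A-2q-c\ \geq\ \tfrac13(c+2d-A-4)\ \geq\ \tfrac13(0.03t-5)\ \geq\ 0.\]
Since also $t-d\leq0.05t\leq c$, all triples in $T$ are admissible.

For $j<k$ let $X_j$ be the union of the zigzags $Z(A,c,d)$ over the triples in $T$ with $A+3c+d=j$, and let $X_k$ be the entire level of rank $k$. Proposition~\ref{Z-prop}(b) gives $\nabla X_j\subseteq X_{j+1}$. As distinct zigzags are disjoint, Lemma~\ref{stack-lem} shows that
\[\wid(B(t\rho))-\lev(B(t\rho))\ \geq\ |\{(A,c,d)\in T:A+3c+d<k\}|\ =\ \tfrac{1}{18}(0.04t)^3+O(t^2).\]
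On the other hand, an element of a given rank is determined by $(b,c,d)$, and \eqref{polytope-eq} forces $b\leq2t$ and $c,d\leq t$. Thus $\lev(B(t\rho))\leq(2t+1)(t+1)^2$, and the theorem follows.
\end{proof}

\section{Lattices of regions}\label{regions-sect}

Fix integers $n\geq2$ and $m\geq1$, and let $M:=m\binom n2$. Start with the complete graph on $\{1,\dots,n\}$. For each pair $\{i,j\}$, add $m$ new vertices adjacent only to $i$ and $j$. Order the vertices by listing $1,\dots,n$ first and the new vertices afterwards. The earlier neighbors of each vertex form a clique. The graphic arrangement is therefore supersolvable, and the region given by this ordering is canonical in the sense of \cite[\S4]{BEZ}.

Let $P(n,m)$ be the resulting lattice of regions. Its elements are the acyclic orientations of the graph, ordered by inclusion of their sets of reversed edges.

An acyclic orientation restricts to a linear order $w\in S_n$ on the original vertices. A new vertex $v$ then comes after, between, or before its two neighbors, and accordingly has $y_v=0$, $1$, or $2$ reversed edges. All choices are possible, so we may identify $P(n,m)$ with the set of pairs $(w,y)\in S_n\times\{0,1,2\}^M$. The rank of $(w,y)$ is $\ell(w)+|y|$, where $|y|:=\sum_vy_v$.

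Call $y$ \emph{blocking} if $|y|=M$ and each pair $\{i,j\}$ has an attached vertex $v$ with $y_v=1$.

\begin{lemma}\label{block-lem}
The pairs $(w,y)$ with $y$ blocking form an antichain in $P(n,m)$.
\end{lemma}

\begin{proof}
Suppose $(w,y)\leq(w',y')$ are two such pairs. Then $y_v\leq y'_v$ for all $v$, so $y=y'$. If $v$ is attached to $\{i,j\}$ and $y_v=1$, then the same edge at $v$ is reversed in both orientations. This determines the relative order of $i$ and $j$. Hence $w=w'$.
\end{proof}

\begin{example}
The lattice $P(2,3)$ comes from seven hyperplanes, and its levels have sizes $1,4,9,13,13,9,4,1$. By parity, all seven vectors $y\in\{0,1,2\}^3$ with $|y|=3$ are blocking. This gives an antichain of size $14$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{regions-thm}]
Take $m=\lceil10\ln n\rceil$, so that $(2/3)^m\leq n^{-4}$. We use two standard local limit estimates (see \cite{Bender}). The number of $y$ with $|y|=M$ has order $3^M/\sqrt M$, and the number of permutations in $S_n$ of any given length is $O(n!\,n^{-3/2})$.

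At most $\binom n2(2/3)^m3^M=o(3^M/\sqrt M)$ vectors $y$ have some pair with no attached entry equal to $1$. By Lemma~\ref{block-lem}, the width of $P(n,m)$ is therefore at least a constant times $n!\,3^M/\sqrt M$ for large $n$. Every level has size $O(3^M\,n!\,n^{-3/2})$, since the rank and $y$ determine $\ell(w)$. The ratio is at least a constant times $\sqrt{n/\ln n}$.
\end{proof}

\section{Exceptional weak orders}\label{E-sect}

In this last section we return to Coxeter groups. Let $W$ be the Weyl group of an irreducible simply laced root system $\Phi$ of rank $r$, with highest root $\theta$. We use the left weak order, in which $s_jw$ covers $w$ when $w^{-1}\alpha_j$ is positive. Write $\wid_2(P)$ for the largest size of a union of two antichains in $P$.

\begin{proposition}\label{root-prop}
Fix a node $i$ of the Dynkin diagram. Let $W'$ be the parabolic subgroup generated by the nodes that are neither equal nor adjacent to $i$. Then
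\[\wid(W)\leq\frac{|W|}{|\Phi|}\left(r-1+\frac{\wid_2(W')}{|W'|}\right).\]
\end{proposition}

\begin{proof}
Grade the Lie algebra of $\Phi$ by the heights of roots. The sum of the negative simple root vectors belongs to a principal $\mathfrak{sl}_2$-triple \cite{Kostant}, so its adjoint action is injective from degree $k+1$ to degree $k$ for $k\geq1$. As in \cite{Stanley}, a nonzero term in a nonzero maximal minor gives an injection from the roots of height $k+1$ to those of height $k$, which subtracts a simple root from each root.

For $k=1$ we make a specific choice. The roots of height two correspond to the edges of the Dynkin diagram, and we send each edge to its endpoint farther from $i$. These injections partition the positive roots other than $\alpha_i$ into $r-1$ descending paths, each ending at a simple root. Continue each path by its negative, traversed backwards. We obtain a partition of $\Phi\setminus\{\pm\alpha_i\}$ into $r-1$ paths, in which every step has the form $\beta\to s_j\beta$ with $\langle\beta,\alpha_j^\vee\rangle>0$.

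Each fiber of the map $w\mapsto w\theta$ has size $|W|/|\Phi|$. Since $\theta$ is dominant, the inequality $\langle w\theta,\alpha_j^\vee\rangle>0$ implies that $s_jw$ covers $w$. The preimage of each of our paths is therefore a union of $|W|/|\Phi|$ chains. These chains together contain at most $(r-1)|W|/|\Phi|$ elements of any antichain.

The remaining set $\{w:w\theta=\pm\alpha_i\}$ is stable under left multiplication by the parabolic subgroup $U=\langle s_i\rangle\times W'$. It is a union of $|W|/(|\Phi||W'|)$ cosets $Ux$. If $x$ has minimal length in its coset then $u\mapsto ux$ preserves the weak order, so each coset contains at most $\wid(U)$ elements of an antichain. Finally, an antichain in $U$ projects injectively to a union of two antichains in $W'$, whence $\wid(U)\leq\wid_2(W')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E-thm}]
Number the nodes as in Bourbaki. For $E_6$ and $E_7$ take $i=1$, so that $W'$ is $S_5$ or $S_6$. By Theorem~\ref{gg-thm} we have $\wid_2(S_5)=22+20$ and $\wid_2(S_6)=101+101$. Proposition~\ref{root-prop} gives the bounds
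\[720\left(5+\tfrac{42}{120}\right)=3852\qquad\text{and}\qquad23040\left(6+\tfrac{202}{720}\right)=144704.\]
For $E_8$ take $i=8$. Then $W'$ has type $E_6$, so $\wid_2(W')\leq2\cdot3852$, and the resulting bound is $2903040\left(7+\tfrac{7704}{51840}\right)=20752704$.
\end{proof}

\end{document}
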